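# A short proof of Brion's theorems on idempotents of algebraic monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brion proved that the scheme of idempotents of an irreducible algebraic monoid is smooth and that its connected components are conjugacy classes. We give a short proof, valid in every characteristic and for non-affine monoids. It rests on the map $x\mapsto x(ex^2e)^{-1}x$, which turns each element near an idempotent $e$ into an idempotent. The same map shows that the idempotent scheme of every algebraic semigroup is reduced, as Brion conjectured. We also reprove his theorem on commutative semigroups.

## 1. Introduction

Let $k$ be an algebraically closed field. A *variety* is a reduced separated $k$-scheme of finite type, and points are $k$-points. An *algebraic semigroup* is a nonempty variety $S$ with an associative multiplication morphism. Its *idempotent scheme* $E(S)$ is the closed subscheme defined by $x^2=x$. An *algebraic monoid* is an algebraic semigroup with an identity. It is *unit dense* if its unit group is dense, and *toric* if it is irreducible and its unit group is a torus.

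The main theorem is the following.

**Theorem A** (Brion [B2, Thm. 1.1]). *Let $M$ be an irreducible algebraic monoid with unit group $G$. Then the scheme $E(M)$ is smooth, and its connected components are conjugacy classes of $G$.*

Brion's paper has a second main result.

**Theorem B** (Brion [B2, Thm. 1.2]). *Let $S$ be a commutative algebraic semigroup. Then $E(S)$ is finite and reduced. If $S$ is irreducible, then $E(S)$ is contained in a smallest closed irreducible subsemigroup of $S$, and this subsemigroup is a toric monoid.*

### The known proof

The only earlier proof of Theorem A that I know is Brion's, which later work such as [AAZ] cites. It has two separate parts.

- **Smoothness** uses a Peirce decomposition of the tangent space, three local structure lemmas [B2, Lemmas 2.8, 2.11, 2.12], Green's relations and a dimension count.
- **The description of the components** is reduced to linear monoids, by Chevalley's structure theorem and its analogue for monoids. It then uses Putcha's theorem that every idempotent lies in the closure of a maximal torus, and the finiteness of the set of idempotents of that closure. Finally, conjugacy classes are shown to be closed, using Borel subgroups and the closedness of unipotent orbits.

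Brion asks for a simpler proof based on a tangent map [B2, Rem. 2.15(iii)].

### What is new

Section 2 proves both parts of Theorem A at once, by showing that each conjugacy class is an open subscheme of $E(M)$. It needs no local structure theory, no reduction to linear monoids, no tori and no Borel subgroups.

The new step is Lemma 1, which differentiates an explicit map at the idempotent itself. It also proves the conjecture raised after Theorem 1.1 of [B2], for which I know no earlier proof.

**Theorem C.** *The scheme $E(S)$ is reduced for every algebraic semigroup $S$.*

The formula in Lemma 1 is related to Brion's maps $s\mapsto s(ese)^{-1}s$ in [B1, Prop. 5] and $(x,y)\mapsto x(yx)^{-1}y$ in [B2, Lemma 2.12]. For differentiable semigroups, local retractions onto the idempotents were constructed by Holmes [H]. For irreducible linear monoids, Lemmas 2 and 3 are due to Putcha [P2, Thm. 6.11, Cor. 6.8]. We prove them directly, without assuming linearity.

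Sections 3 and 4 are not needed for Theorem A. They prove Brion's supplement for unit dense monoids, and Theorem B. No result of [B2] is used anywhere.

### Background

Besides basic scheme theory, Section 2 uses two standard facts.

**(F1)** The unit group of an algebraic monoid is open and is an algebraic group ([R, Thm. 1], [B1, Thm. 1]).

**(F2)** If an algebraic group acts on a variety, each orbit is a smooth subvariety, open in its closure. The orbit map from the group onto the orbit is flat [M, Ch. 1].

By (F1), an irreducible monoid is unit dense and its unit group is connected. By (F2), two orbits with the same closure are equal.

## 2. Proof of Theorems A and C

Let $e$ be an idempotent of an algebraic semigroup $S$, and put $E=E(S)$. The closed subvariety $eSe=\{x: exe=x\}$ is a monoid with identity $e$. Let $G_e$ be its unit group. By (F1),
$$U=\{x\in S:\ exe\in G_e,\ ex^2e\in G_e\}$$
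is an open neighbourhood of $e$. For $x\in U$ put
$$r(x)=xhx,\qquad\text{where } h=(ex^2e)^{-1}\in G_e .$$
Since $h=eh=he$, we have $r(x)^2=xh(ex^2e)hx=r(x)$. As $U$ is reduced, $r$ is therefore a morphism $U\to E$. It fixes $e$.

**Lemma 1.** *The homomorphism $r^*:\mathcal O_{E,e}\to\mathcal O_{S,e}$ is injective.*

*Proof.* On the possibly nonreduced scheme $E\cap U$ we have the identities of morphisms
$$x\cdot x=x,\qquad r(x)\cdot r(x)=x\cdot r(x)=r(x)\cdot x=r(x).$$
Let $m:T_eS\oplus T_eS\to T_eS$ be the differential of multiplication at $(e,e)$. Take $v\in T_eE$ and put $w=dr_e(v)$. Differentiating the identities gives
$$m(v,v)=v,\qquad m(w,w)=m(v,w)=m(w,v)=w.$$
Since $m$ is linear,
$$v+w=m(v,v)+m(w,w)=m(v,w)+m(w,v)=w+w.$$
Hence $w=v$.

Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{E,e}$. We have shown that the composite
$$\mathcal O_{E,e}\xrightarrow{\ r^*\ }\mathcal O_{S,e}\longrightarrow\mathcal O_{E,e}$$
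induces the identity on $\mathfrak m/\mathfrak m^2$. It therefore induces the identity on every $\mathfrak m^n/\mathfrak m^{n+1}$. Since $\bigcap_n\mathfrak m^n=0$, the composite is injective, and so is $r^*$. ∎

**Proof of Theorem C.** By Lemma 1, each $\mathcal O_{E,e}$ embeds in the reduced ring $\mathcal O_{S,e}$. ∎

In the next two lemmas, $M$ is a unit dense monoid with unit group $G$, and $e\in M$ is idempotent. Put
$$N=\{x\in M: ex=e\},\qquad H=N\cap G.$$
Then $N$ is a closed submonoid with unit group $H$.

**Lemma 2.** *$H$ is dense in $N$.*

*Proof.* The orbit $eG$ is dense in the closed subvariety $eM=\{x:ex=x\}$. By (F2), it is open there, and the map $G\to eM$, $g\mapsto eg$, is flat. Its base change
$$Z=\{(x,g)\in M\times G: ex=eg\}\longrightarrow M,\qquad (x,g)\mapsto x,$$
is flat, hence open. Since $G$ is dense in $M$, the pairs with $x\in G$ are therefore dense in $Z$. The continuous surjection $Z\to N$, $(x,g)\mapsto xg^{-1}$, sends these pairs into $H$. ∎

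**Lemma 3.** *Let $f\in M$ be idempotent. If $ef=e$ and $fe=f$, then $f$ is conjugate to $e$. The same holds if $fe=e$ and $ef=f$.*

*Proof.* In the first case $e,f\in N=\overline H$. Hence $f=fe\in\overline{He}$ and $e=ef\in\overline{Hf}$. The orbits $He$ and $Hf$ thus have the same closure, so they are equal. Write $f=ge$ with $g\in H$. Since $eg^{-1}=e$, we get $f=geg^{-1}$.

The second case is the first case for the opposite monoid. ∎

**Proof of Theorem A.** Take $S=M$, and let $C$ be the conjugacy class of an idempotent $e$. By (F2), $C$ is a smooth irreducible locally closed subvariety of $M$. It is reduced and consists of idempotents, so it is a subscheme of $E$.

For $x\in U$, put $p=x(exe)^{-1}$ and $q=r(x)=xhx$. Then $ep=e$ and $pe=p$, so $p^2=pep=p$. Also
$$pq=x(exe)^{-1}(exe)hx=q,\qquad qp=xh(ex^2e)(exe)^{-1}=p.$$
By Lemma 3, $e$ is conjugate to $p$, and $p$ is conjugate to $q$. Thus $r(U)\subseteq C$.

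As $U$ is reduced, $r$ factors through $C$. So $r^*$ factors as
$$\mathcal O_{E,e}\twoheadrightarrow\mathcal O_{C,e}\longrightarrow\mathcal O_{M,e}.$$
By Lemma 1, the first arrow is an isomorphism. The same holds at every point of $C$, so $C$ is an open subscheme of $E$. The conjugacy classes therefore partition $E$ into smooth irreducible open subschemes. ∎

## 3. Unit dense monoids and tori

Let $M$ be a unit dense monoid with unit group $G$. Let $M^\circ$ be the closure of the identity component $G^\circ$. It is an irreducible monoid with unit group $M^\circ\cap G=G^\circ$. We now recover [B2, Thm. 2.14].

**Theorem A′.** *The scheme $E(M)$ is smooth and equals $E(M^\circ)$. Its connected components are conjugacy classes of $G^\circ$, and each of them meets the closure of any given maximal torus of $G$.*

**Lemma 4.** *$E(M)=E(M^\circ)$ as schemes.*

*Proof.* Let $n=[G:G^\circ]$. The morphism $x\mapsto x^n$ sends $G$ into $G^\circ$. Since $M$ is reduced and $G$ is dense, it factors through $M^\circ$. Its restriction to $E(M)$ is the inclusion, so $E(M)$ is a subscheme of $M^\circ$. ∎

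Together with Theorem A, this gives everything except the assertion on tori. For that we use two known results, and include their proofs. The first is [BR, Cor. 3.3]; the passage from quasi-affine to affine monoids goes back to Renner [Re].

**Lemma 5.** *An irreducible algebraic monoid $Y$ with a zero $z$ is isomorphic to a closed submonoid of $\operatorname{End}(V)$, for some finite-dimensional vector space $V$.*

*Proof.* Right multiplications fix $z$. So the rule $(y\cdot f)(x)=f(xy)$ defines algebraic representations $\rho_n$ of $Y$ on the finite-dimensional spaces $\mathcal O_{Y,z}/\mathfrak m_z^n$.

Suppose $\rho_n(y)=\rho_n(y')$ for all $n$. Then right multiplication by $y$ and by $y'$ induce the same map on $\mathcal O_{Y,z}$. They agree near $z$, hence everywhere, so $y=y'$. The descending chain of closed sets $\{(y,y'):\rho_n(y)=\rho_n(y')\}$ stabilizes, so some $\rho_n$ is injective. By Zariski's main theorem, $Y$ is quasi-affine.

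Choose regular functions $f_1,\dots,f_s$ defining an immersion $Y\to\mathbb A^s$. Since $\mathcal O(Y\times Y)=\mathcal O(Y)\otimes\mathcal O(Y)$, their translates span a finite-dimensional algebraic representation $V$ of $Y$. As $f_i(y)=(y\cdot f_i)(1)$, the immersion factors through $Y\to\operatorname{End}(V)$. This map is therefore an immersion too.

The boundary $\overline Y\setminus Y$ in $\operatorname{End}(V)$ is closed. It is stable under multiplication by the units of $Y$, hence by all of $Y$. If it contained a point $x$, it would contain $zx=z\in Y$. So it is empty. ∎

For irreducible linear monoids, the next lemma is due to Putcha [P2, Ch. 6].

**Lemma 6.** *For each idempotent $e\in M$ there is a torus $T\subseteq G$ with $e\in\overline T$ and $eT=\{e\}$.*

*Proof.* Apply Lemma 2 to $M$, and then to the opposite monoid of $N$. This shows that $N'=\{x:ex=xe=e\}$ is unit dense. By Lemma 4, $e$ lies in $Y=(N')^\circ$, and it is the zero of $Y$. Embed $Y$ in $\operatorname{End}(V)$ by Lemma 5.

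Let $K$ be the unit group of $Y$, let $B$ be a Borel subgroup of $K$, and let $T$ be a maximal torus of $B$. Since $K/B$ is complete, $K\overline B$ is closed. It contains $K$, so it equals $Y$. As $Ke=\{e\}$, it follows that $e\in\overline B$.

Both summands of $V=\ker e\oplus\operatorname{im}e$ are $B$-stable. In each, choose a basis making $B$ triangular and $T$ diagonal. Then $e$ is diagonal too. Taking the diagonal part of a matrix maps $B$ to $T$, hence $\overline B$ to $\overline T$, and it fixes $e$. So $e\in\overline T$. ∎

Theorem A′ now follows from the conjugacy of maximal tori under $G^\circ$. For non-affine $G$, this standard fact reduces to the affine case by Chevalley's structure theorem. That is our only use of Chevalley's theorem.

## 4. Commutative semigroups

Idempotents are ordered by $e\le f$ if $ef=fe=e$. We need two more known facts, again with proofs. The first, with its method, is [B1, Prop. 1]. For the second, compare [P1].

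**Lemma 7.** *Every algebraic semigroup $S$ has an idempotent.*

*Proof.* Suppose not. Then $S$, its multiplication, one of its points, and the emptiness of $E(S)$ all descend to a finitely generated subring $R\subseteq k$. For a maximal ideal $\mathfrak p$ of $R$, the field $R/\mathfrak p$ is finite. So $S(R/\mathfrak p)$ is a nonempty finite semigroup without an idempotent, which is impossible. ∎

**Lemma 8.** *The dimension of a toric monoid with zero is the greatest length $\ell$ of a chain $e_0<\dots<e_\ell$ of its idempotents.*

*Proof.* Tori are diagonalizable. By Lemma 5, it therefore suffices to prove the assertion for every closed irreducible subsemigroup $D$ of $(k^n,\cdot)$ that has a zero.

If $e<f$, then $eD\subsetneq fD$ are closed and irreducible. So $\ell\le\dim D$.

For the converse we use induction on $\dim D$, the case of a point being clear. Delete the coordinates that are constant on $D$. The zero of $D$ is then the origin. The semigroup $D\cap(k^*)^n$ is nonempty, so by Lemma 7 it contains $1=(1,\dots,1)$.

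Let $D'$ be an irreducible component of the nonempty hypersurface $x_1\cdots x_n=0$ in $D$. The set $DD'$ is irreducible, contains $D'$ and lies in this hypersurface, so $DD'=D'$. Thus $D'$ is a closed irreducible subsemigroup of dimension $\dim D-1$, containing the origin but not $1$. Append $1$ to a longest chain in $D'$. ∎

**Proof of Theorem B.** Since $S$ is commutative, the map $r$ of Section 2 is constant, equal to $e$. Lemma 1 then gives $\mathcal O_{E,e}=k$ for every idempotent $e$. So $E=E(S)$ is finite and reduced. It is nonempty by Lemma 7, and the product $z$ of all idempotents is the smallest idempotent.

Now let $S$ be irreducible. For $f\in E$, the set $\{x: fx\in G_f\}$ is an open subsemigroup containing $f$. The intersection of these finitely many sets is nonempty, so it contains an idempotent $u$ by Lemma 7. Each $fu$ is an idempotent of the group $G_f$, so $fu=f$. Hence $u$ is the largest idempotent, and the irreducible monoid $uS$ contains $E$.

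Let $T$ be the largest torus in the commutative algebraic group $\{g\in G_u: zg=z\}$. It exists because a product of commuting tori is a torus. For each $f\in E$, Lemma 6 gives a torus $T_f\subseteq G_u$ with $f\in\overline{T_f}$ and $fT_f=\{f\}$. Multiplying by $z$ gives $zT_f=\{z\}$, so $T_f\subseteq T$. Therefore $\overline T$ is a toric monoid that contains $E$ and has zero $z$.

Let $S'$ be any closed irreducible subsemigroup of $S$ containing $E$. It has the same idempotents as $S$, hence the same $u$ and $z$. The construction above, applied to $S'$, gives a torus $T'\subseteq T$ with $E\subseteq\overline{T'}\subseteq S'$. The toric monoids $\overline{T'}\subseteq\overline T$ have zero $z$ and the same idempotents. By Lemma 8 they have the same dimension (this comparison also appears in [B2, §3.2]). Hence $\overline T=\overline{T'}\subseteq S'$. ∎

## References

Numbering in [B1] and [B2] follows the arXiv versions.

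[AAZ] I. Arzhantsev, R. Avdeev, Y. Zaitseva, *Algebraic monoid structures on the affine 3-space*, arXiv:2412.09559.

[B1] M. Brion, *On algebraic semigroups and monoids*, Fields Inst. Commun. 71, Springer, 2014; arXiv:1208.0675.

[B2] M. Brion, *On algebraic semigroups and monoids, II*, Semigroup Forum 88 (2014); arXiv:1303.3955.

[BR] M. Brion, A. Rittatore, *The structure of normal algebraic monoids*, Semigroup Forum 74 (2007), 410–422.

[H] J. P. Holmes, *Decompositions of differentiable semigroups*, Proc. Amer. Math. Soc. 110 (1990), 1111–1118.

[M] J. S. Milne, *Algebraic Groups*, Cambridge University Press, 2017.

[P1] M. S. Putcha, *On linear algebraic semigroups III*, Internat. J. Math. Math. Sci. 4 (1981), 667–690.

[P2] M. S. Putcha, *Linear Algebraic Monoids*, London Math. Soc. Lecture Note Ser. 133, Cambridge University Press, 1988.

[Re] L. E. Renner, *Quasi-affine algebraic monoids*, Semigroup Forum 30 (1984), 167–176.

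[R] A. Rittatore, *Algebraic monoids and group embeddings*, Transform. Groups 3 (1998), 375–396.
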